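# Scale-free screening in the ground state of the two-dimensional gauge glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex excitations of the two-dimensional gauge glass are analyzed rigorously in the Villain (Coulomb gas) form of the model. A static field of wave vector $\mathbf k$ is completely screened on average, but in an infinite system rearrangements of size at most $R$ supply a fraction no larger than $O(k^2R^2)$ of the screening. On every scale, the ground state therefore responds through avalanches whose size is at least of the order of the wavelength. The density of states of vortex-antivortex pairs, which the existing theory takes to be nonzero at zero energy, is shown to vanish there. Gapless quadrupoles survive and make the vortex entropy linear in temperature. The sign of the stiffness exponent is not determined.

---

A disordered superconductor keeps its phase rigidity only to the extent that its vortices fail to screen an imposed twist. At zero temperature, screening proceeds by abrupt switches between competing ground states, known as static avalanches. If these are compact and nearly independent, the system is an ordinary dielectric made of two-level systems. If they extend over all lengths, the ground state is critical.

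The two-dimensional gauge glass [1] is the standard setting for this question. Most simulations find a stiffness that decays as $R^\theta$ with $\theta\simeq-0.4$ [2], although a transition at finite temperature has also been reported [3]. Tang and Tong [4,5] obtained $\theta\simeq-0.45$ and explained the decay by a phenomenological theory with two ingredients. Vortex-antivortex pairs behave as independent fermions with a nonzero density of states at zero energy, and pairs of each size screen a field linearly. The same pairs account for the observed linear specific heat. For electron glasses, however, self-consistent arguments predict that marginal dipolar forces deplete the spectrum logarithmically [6], and such pseudogaps have been linked to avalanches [7]. Scale-free static avalanches have been derived in mean-field spin glasses [8]. We know of no proof of any of these properties for the gauge glass.

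In this paper we replace the independent-pair description by theorems on the two-dimensional model. We prove that the ground state is critical, in the sense that no bounded class of rearrangements screens a long-wavelength field. We show that pairs have a pseudogap, and we identify excitations that remain gapless. The proofs rest on the fact that the screened field is uniformly distributed over a convex body. They do not establish $\theta<0$ or $T_c=0$.

We consider the Villain Hamiltonian on an $L\times L$ torus with $N=L^2$ sites,

$$H=\frac J2\sum_{\langle ij\rangle}(\phi_i-\phi_j-A_{ij}-2\pi f_{ij})^2. \tag{1}$$

The $f_{ij}$ are integers, and the $A_{ij}$ are independent and uniform on $[-\pi,\pi)$. Bond variables are regarded as flows on the dual lattice, whose sites $x$ carry the vortices. Let $D$ be the gradient on that lattice and $G=(D^TD)^{-1}$ its Green's function. Let $\Pi$ be the orthogonal projection onto the space $\mathcal H$ of curl-free flows, which consists of gradients and uniform flows and has dimension $N+1$. Spin waves span the orthogonal complement and decouple. In units where $4\pi^2J=1$, the remaining energy is

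$$E(\lambda)=\tfrac12|\alpha+\lambda|^2,\qquad \alpha=\Pi A/2\pi,\qquad \lambda\in\Lambda=\Pi\,\mathbb Z^{2N}. \tag{2}$$

A vector $n=\Pi f$ of the lattice $\Lambda$ has integer charges $m(n)=D^Tf$ and an integer dipole moment $\mathbf p(n)=\sum_ef_e\hat{\mathbf e}$, where $\hat{\mathbf e}$ is the direction of bond $e$. Its norm is $|n|^2=m\cdot Gm+|\mathbf p|^2/N$. Thus (2) is the Coulomb gas of Ref. [4], with the boundary term retained and the charges unrestricted. We say that $n$ has *size at most $R$* if $f$ can be chosen inside an $R\times R$ square of sites. We shall often use the vectors $a_x=D\delta_x\in\Lambda$, which satisfy $|a_x|^2=4$ and $a_x\cdot n=m_x(n)$.

Let $u=\alpha+\lambda$ be the field in the ground state. The energy of an excitation $n\in\Lambda$ is

$$\epsilon_n=u\cdot n+\tfrac12|n|^2\ge0,\qquad \epsilon_{n+n'}=\epsilon_n+\epsilon_{n'}+n\cdot n'. \tag{3}$$

These inequalities define the Voronoi cell $\mathcal V$ of $\Lambda$, a symmetric convex polytope. Since $\alpha$ is uniform modulo $\Lambda$, the field $u$ is uniform on $\mathcal V$, as in dithered quantization [9]. Taking $n=\pm a_x$ in (3) gives $|u\cdot a_x|\le2$.

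Let $\rho_n(\epsilon)$ be the probability density of $\epsilon_n$, and put $w_n=\rho_n(0^+)$. In terms of the face $F_n=\mathcal V\cap\{\epsilon_n=0\}$, we have $w_n=\mathrm{Area}(F_n)/(|n|\,\mathrm{Vol}\,\mathcal V)$. For any $a\in\mathcal H$, apply the divergence theorem to the vector field $(a\cdot u)a$, and pair each $F_n$ with $F_{-n}=F_n+n$. The result is

$$\tfrac12\sum_nw_n(a\cdot n)^2=|a|^2. \tag{4}$$

When $\alpha$ is driven along $a$, the avalanche $n$ occurs at rate $w_n\max(-a\cdot n,0)$ and lowers $a\cdot u$ by $|a\cdot n|$. Equation (4) thus says that screening is complete on average. Similar sum rules are known for pinned elastic media [10].

Choose $a=De^{i\mathbf k\cdot x}$, or a uniform flow in the case of a boundary twist. The fraction of the screening due to avalanches of size at most $R$ is then

$$\chi_{\mathbf k}(R)=\frac1{2N\omega(\mathbf k)}\sum_{{\rm size}\le R}w_n|\hat m_n(\mathbf k)|^2,\qquad \chi_0(R)=\frac1{4N}\sum_{{\rm size}\le R}w_n|\mathbf p(n)|^2. \tag{5}$$

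Here $\hat m_n(\mathbf k)=\sum_xm_x(n)e^{i\mathbf k\cdot x}$ and $\omega(\mathbf k)=4\sin^2(k_1/2)+4\sin^2(k_2/2)$. By (4), both quantities equal 1 if the restriction on size is dropped.

Our results are as follows. Throughout, $L$ is large, $\langle\cdot\rangle$ is the disorder average, and $c,C$ denote positive constants independent of $L$.

**i)** For every $R\ge1$ and every allowed wave vector, including $\mathbf k=0$,

$$\chi_{\mathbf k}(R)\le C|\mathbf k|^2R^2+C\,\frac{\ln(R+\ln L)}{\ln L}. \tag{6}$$

**ii)** Let $n$ be generated by a fixed finite flow with $\mathbf p\ne0$, such as a vortex-antivortex pair with or without a screening cloud. Whenever $\ell\equiv\ln\min(L,1/\epsilon)\ge2$,

$$\rho_n(\epsilon)\le C_n\,\frac{\ln\ell}{\ell}. \tag{7}$$

**iii)** Let $q$ be the quadrupole with charges $+,-,+,-$ around an elementary square and $\mathbf p=0$. Then $w_q\ge c$. For $T$ below a fixed $T_0$, the vortex free energy $F$ and the ground state energy $E_0$ obey

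$$cT^2\le\frac{\langle E_0-F\rangle}{N}\le\Big(1+\frac1{2L}\Big)\frac{T^2}{6J}, \tag{8}$$

where $J$ has been restored. The mean vortex entropy per site lies between $cT$ and $CT$.

In the independent-pair theory, pairs smaller than $R$ screen a fraction $1-J(R)/J$ of a long-wavelength field, where $J(R)$ is the renormalized stiffness. That fraction approaches 1 for large $R$. By (6), the true fraction tends to zero for every $R$ as $L\to\infty$ and $\mathbf k\to0$. In a finite sample, avalanches of size below $L^\eta$ screen at most a fraction $C\eta+o(1)$ of a twist. The factor $|\mathbf k|^2$ in (6) cannot be improved, because the quadrupoles of iii) contribute at this order.

Equation (6) also gives the size distribution a power-law tail. By (4), the response to a change of one $A_{ij}$, averaged over bonds, is shared among avalanches with weights $w_n|n|^2/2(N+1)$. Since $|n|^2\ge N^{-1}\sum_{\mathbf k\ne0}|\hat m_n(\mathbf k)|^2/\omega(\mathbf k)$, the share of sizes above $R$ is at least

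$$\frac1{N+1}\sum_{\mathbf k\ne0}\big[1-\chi_{\mathbf k}(R)\big]\ge\frac c{R^2}\qquad(R\le L^\eta),$$

for a small fixed $\eta>0$. The last step keeps only the terms with $|\mathbf k|\le c/R$.

We turn to the proofs, beginning with the interaction between distant excitations. For bonds in directions $\mu,\nu$ separated by $z$, the kernel of $\Pi$ is [11]

$$\Pi_{\mu\nu}(z)=\frac{\delta_{\mu\nu}-2\hat z_\mu\hat z_\nu}{2\pi|z|^2}+O(|z|^{-3}+L^{-2}). \tag{9}$$

Let $n,n'$ be generated by flows $f,f'$ in $R\times R$ squares a distance $|z|\ge4R$ apart. Summing (9) over their bonds gives

$$n\cdot n'=-\frac{|\mathbf p||\mathbf p'|\cos\Theta}{2\pi|z|^2}+O\Big(\|f\|_1\|f'\|_1\big(R|z|^{-3}+L^{-2}\big)\Big). \tag{10}$$

Here $\Theta$ is twice the polar angle of $z$ minus the polar angles of $\mathbf p$ and $\mathbf p'$. We call $z$ *attractive* if $\cos\Theta\ge1/2$. For given $\mathbf p,\mathbf p'$, one third of all directions are attractive.

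Stability arguments of the Efros-Shklovskii type treat distant excitations as independent. Convexity allows us to avoid this assumption. Given numbers $b_n\ge0$, of which finitely many are nonzero, define

$$K(s)=\{u\in\mathcal V:\epsilon_n\ge sb_n\ \text{for all }n\},\qquad\Phi(s)=\Pr[u\in K(s)].$$

By the Brunn-Minkowski inequality [12], $\ln\Phi$ is concave. It vanishes at $s=0$, where its slope is $-\sum_nw_nb_n$. Comparing such a volume with its initial slope is a device familiar from convex geometry [13].

We need a corresponding bound for the faces of $\mathcal V$. Fix a site $x$. For $K\subset\mathcal V$, let $K^*$ be its projection along $a_x$, and define its shadow by $\sigma(K)=|a_x|\,|K^*|/\mathrm{Vol}\,\mathcal V$. The slice $\mathcal V\cap\{\epsilon_n=\epsilon\}$ has shadow $\rho_n(\epsilon)|m_x(n)|$. The projections of the faces with $m_x>0$ tile $\mathcal V^*$, and so do those with $m_x<0$. Since charges are integers, (4) gives

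$$\sigma(\mathcal V)=\tfrac12\sum_nw_n|m_x(n)|\le4.$$

Let $g$ and $g_{1/2}$ be the lengths of the chords of $\mathcal V$ and $K(1/2)$ parallel to $a_x$. The set $K(1/2)$ contains $[K(1)+\mathcal V]/2$. Hence $g_{1/2}((y+y')/2)\ge g(y')/2$ for every $y\in K(1)^*$. The Prékopa-Leindler inequality [12], followed by the Cauchy-Schwarz inequality, yields

$$[\mathrm{Vol}\,K(1/2)]^2\ge|K(1)^*|\int\frac{g^2}4\ge\frac{|K(1)^*|}{4|\mathcal V^*|}(\mathrm{Vol}\,\mathcal V)^2.$$

Thus $\sigma(K(1))\le16\,\Phi(1/2)^2$. By the concavity of $\ln\Phi$, for all $0<s\le1/2$,

$$\sigma(K(1))\le16\,\Phi(s)^{1/s}\le16\exp\Big(-\sum_nw_nb_n\Big). \tag{11}$$

To prove i), we first take $\mathbf k=0$. Since $\chi_0(R)$ is nondecreasing and at most 1, we may assume $\ln L\le R\le L^{1/30}$. Consider the excitations of size at most $R$ with $w_n>0$. For $u\in F_n$, both $u$ and $u+n$ lie in $\mathcal V$, so $|m_x(n)|\le4$ at every site. Joining opposite charges by shortest paths gives a flow with $\|f\|_1\le4R^3$, and hence $|\mathbf p|\le4R^3$.

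Anchor each such excitation at its first charged site in lexicographic order within its square. Let $\mathcal C_x$ be the set anchored at $x$. Translation invariance gives $\chi_0(R)=\frac14\sum_{\mathcal C_0}w_n|\mathbf p(n)|^2$. Put

$$h=\sum_{\mathcal C_0}w_n|\mathbf p(n)|.$$

If $h=0$ there is nothing to prove, so assume $h>0$.

Fix $\mathbf p\ne0$. For $n'\in\mathcal C_x$ with $L^{1/4}\le|x|\le L^{1/2}$ and $x$ attractive for $(\mathbf p,\mathbf p')$, set

$$b_{n'}=\frac{|\mathbf p||\mathbf p'|}{8\pi|x|^2}.$$

Set all other $b_{n'}$ to zero. In this range the error in (10) is $O(L^{-1/60}|x|^{-2})$. Hence $n\cdot n'\le-b_{n'}$ whenever $b_{n'}>0$, for *every* $n\in\mathcal C_0$ with dipole moment $\mathbf p$.

On $F_n$, stability against $n+n'$ requires $\epsilon_{n'}\ge-n\cdot n'$ by (3). All these faces therefore lie in the same set $K(1)$. Summing $|x|^{-2}$ over the attractive sectors gives $\sum w_{n'}b_{n'}\ge c_1|\mathbf p|h\ln L$, with an absolute constant $c_1>0$. Each of the faces has $m_0(n)\ne0$, and their projections along $a_0$ overlap at most twofold. Equation (11) now gives

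$$\sum_{n\in\mathcal C_0,\ \mathbf p(n)=\mathbf p}w_n\le32\exp(-c_1|\mathbf p|h\ln L). \tag{12}$$

This bound does not depend on the number of shapes an avalanche can take.

Let $P=13\ln R/(c_1h\ln L)$. There are $O(R^6)$ possible dipole moments, each with $|\mathbf p|^2\le16R^6$. By (12), those with $|\mathbf p|>P$ contribute $O(R^{12}R^{-13})$ to $\chi_0$. Those with $|\mathbf p|\le P$ contribute at most $Ph/4$. Therefore

$$\chi_0(R)\le\frac{13\ln R}{4c_1\ln L}+\frac CR,$$

which proves (6) at $\mathbf k=0$.

For $\mathbf k\ne0$ we may again assume $R\le L^{1/30}$. Define

$$\psi(y)=\tau(y)\big(e^{i\mathbf k\cdot y}-1-i\mathbf k\cdot y\big).$$

The cutoff $\tau$ equals 1 for $|y|_\infty\le2R$, vanishes for $|y|_\infty\ge4R$, and has slope $O(1/R)$. Then $|D\psi|^2\le C|\mathbf k|^4R^4$. For every excitation anchored in the block $\{0,\dots,R-1\}^2$, charge neutrality gives

$$\hat m_n(\mathbf k)=i\mathbf k\cdot\mathbf p+D\psi\cdot n.$$

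Sum over the $R^2$ anchors, and apply (4) to the real and imaginary parts of $D\psi$. This gives

$$R^2\sum_{\mathcal C_0}w_n|\hat m_n(\mathbf k)|^2\le8R^2|\mathbf k|^2\chi_0(R)+4|D\psi|^2.$$

Since $\omega(\mathbf k)\ge4|\mathbf k|^2/\pi^2$, we obtain $\chi_{\mathbf k}(R)\le C\chi_0(R)+C|\mathbf k|^2R^2$. This completes the proof of i).

Statement ii) concerns nonzero energies and requires two further facts. First, $\rho_n$ is log-concave and symmetric about $|n|^2/2$. If $n$ carries a charge, then $|n|\ge1/2$, so $\rho_n$ is nondecreasing on $[0,1/8]$. The bound $\sigma(\mathcal V)\le4$ also gives $\rho_n\le4$.

Second, let $x,x'$ be distinct nonadjacent sites. Suppose that $n$ is charged at $x$ but not at $x'$, and $n'$ at $x'$ but not at $x$. Then

$$\Pr[\epsilon_n\le b,\ \epsilon_{n'}\le b']\le81\,bb'. \tag{13}$$

To see this, replace $\alpha$ by $\alpha+ta_x+t'a_{x'}$ with $(t,t')$ uniform in the unit square. This preserves the disorder distribution. The energy difference between two states with the same $(m_x,m_{x'})$ does not depend on $t,t'$, so almost surely at most one of them occurs as a ground state. Because $|u\cdot a_x|\le2$, the charge $m_x$ takes at most 9 values over the square, and the same holds for $m_{x'}$. At most 81 ground states thus occur. In each of them, $\epsilon_n$ and $\epsilon_{n'}$ are affine in $t$ and $t'$ respectively, with nonzero integer slopes. This proves (13).

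Now let $n$ be as in ii), with constants allowed to depend on $n$. It suffices to bound $\bar\rho=\rho_n(\delta)$ for $\delta=e^{-\ell}$ and large $\ell$, and we may assume $\bar\rho\ge1/\ell$. Take the translates $n_x$ of $n$ on a square grid coarse enough for (13) to apply. Keep those with $x$ attractive and $r_0\le|x|\le e^{\ell/4}$, and assign them $b_x=1/(16\pi|x|^2)$. For a large constant $r_0$, (10) gives $n\cdot n_x\le-2b_x$. Also $b_x\ge\delta$, and $S=\sum_xb_x$ lies between $c\ell$ and $C\ell$. By (3), the slice $\epsilon_n=\delta$ is contained in $K(1)$.

Choose $s=\bar\rho/(162S)$. Then $c/\ell^2\le s\le1/2$, and $2\delta\le sb_x\le1/8$ for large $\ell$. Monotonicity of $\rho_n$ gives $\Pr[\epsilon_{n_x}<sb_x]\ge sb_x\bar\rho/2$. Inclusion-exclusion and (13) then yield

$$1-\Phi(s)\ge\tfrac12sS\bar\rho-\tfrac{81}2s^2S^2=\tfrac14sS\bar\rho.$$

Apply the first inequality in (11) at a charged site of $n$. It gives $\bar\rho\le16e^{-S\bar\rho/4}$, and (7) follows. The logarithmic depletion anticipated for electron glasses [6] thus holds here as a rigorous upper bound.

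Quadrupoles escape this depletion because their field decays faster. To prove $w_q\ge c$, we construct a part of $F_q$ with large area. Let $B$ be a square of sites of side $2r$ centered on $q$, where $r$ will be a large constant. Write $v=v_B+v_\perp$ for the orthogonal decomposition of $v\in\mathcal H$ with respect to $\mathcal H_B=\mathrm{span}\{a_x:x\in B\}$. For $n\in\Lambda$, the component $n_B$ is determined by the charges in $B$, and

$$|n_B|^2=\max_\psi\frac{(\psi\cdot m)^2}{|D\psi|^2},$$

where $\psi$ ranges over functions supported in $B$. Taking $\psi=m$ on $B$ shows that $|n_B|^2\ge\frac18\sum_Bm_x^2$.

Suppose that the charges of $n$ in $B$ are neither zero nor those of $q$. The charges of $q-2n$ in $B$ are then odd at the four corners of $q$, even elsewhere, and different from those of $\pm q$. There are two possibilities. Either their squares sum to at least 8, or they form a nonalternating pattern of signs on the four corners. In the latter case the same choice of $\psi$ has $\psi\cdot m=4$ and $|D\psi|^2\le16$. In both cases $|q_B-2n_B|^2\ge1$.

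On the other hand, $|q_B|^2\le|q|^2=2-4/\pi+o(1)<3/4$ [11]. Hence $|n_B|^2-q_B\cdot n_B\ge1/16$. Treating $|n_B|\le2$ and $|n_B|>2$ separately, we find

$$|n_B|^2-q_B\cdot n_B\ge|n_B|/32. \tag{14}$$

Next introduce the auxiliary norm $|v|_\kappa^2=\kappa|v_B|^2+|v_\perp|^2$ with $\kappa=10^{-3}$. Let $\mathcal V_\kappa$, $\epsilon^\kappa_n$ and $w^\kappa_n$ be the corresponding Voronoi cell, energies and weights. The cell has the same Euclidean volume as $\mathcal V$, and (4) holds in the new scalar product. Call $v\in\mathcal V_\kappa$ *good* if $v+q_\perp\in\mathcal V_\kappa$. We claim that, for large $r$, at least half of $\mathcal V_\kappa$ is good.

The potential $\varphi=Gm(q)$ is a mixed second difference of $G$. It is harmonic away from $q$, and is $O(|x|^{-2})$ by (9). Choose cutoffs $\tau_j$, $j\ge0$, supported at distances of order $r_j=2^jr$, with slopes $O(1/r_j)$ and with $\sum_j\tau_j=1$ outside $B$. Since $q=D\varphi$, we have $q_\perp=\sum_jq_j$, where $q_j=[D(\tau_j\varphi)]_\perp$. Harmonicity and summation by parts give

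$$|q_j|^2\le|D(\tau_j\varphi)|^2=\sum_{\langle xy\rangle}\varphi(x)\varphi(y)[\tau_j(x)-\tau_j(y)]^2\le Cr_j^{-4}.$$

Each $q_j$ is the gradient of a function supported on $O(r_j^2)$ sites. Thus $q_j\cdot n=0$ unless $n$ is charged at one of these sites.

The sum rule in the new norm gives $\frac12\sum_nw^\kappa_n(q_j\cdot n)^2=|q_j|^2$ and $\frac12\sum_nw_n^\kappa m_x(n)^2\le4/\kappa$. The volume lost by translating a convex body is at most its projected area times the length of the translation. Together with the Cauchy-Schwarz inequality, this yields

$$\Pr[v\text{ is not good}]\le\tfrac12\sum_nw_n^\kappa|q_\perp\cdot n|\le\sum_j|q_j|\Big(\frac{Cr_j^2}\kappa\Big)^{1/2}\le\frac C{r\sqrt\kappa}.$$

Fix $r$ so that this is at most $1/2$ and $|q_\perp|^2\le10^{-3}$. The claim follows.

For a good $v$ and $\zeta\in\mathcal H_B$ with $|\zeta|\le1/100$, set

$$u=v_\perp+\kappa v_B-\tfrac12(1-\kappa)q_B+\zeta.$$

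Direct substitution gives, for every $n\in\Lambda$,

$$\epsilon_n(u)=\epsilon_n^\kappa(v)+\tfrac12(1-\kappa)\big(|n_B|^2-q_B\cdot n_B\big)+\zeta\cdot n_B. \tag{15}$$

If $n_B=0$, this is nonnegative because $v\in\mathcal V_\kappa$. If $n_B\ne0,q_B$, it is nonnegative by (14). If $n_B=q_B$, write $n=q+n'$ with $n'_B=0$. Then (3) and (15) give

$$\epsilon_n(u)=\epsilon_q(u)+\epsilon^\kappa_{n'}(v+q_\perp)\ge\epsilon_q(u),$$

because $v$ is good. Hence $u\in\mathcal V$ whenever $\epsilon_q(u)\ge0$.

By (15), $\epsilon_q(u)=\epsilon^\kappa_q(v)+\zeta\cdot q_B$. Here $0\le\epsilon_q^\kappa(v)\le|q|_\kappa^2\le0.002$ and $|q_B|^2\ge1/2$. The plane $\epsilon_q=0$ therefore passes within $0.003$ of the center of the $\zeta$ ball. For small $t$, the part of that ball with $0\le\epsilon_q\le t$ has volume at least $ct$.

Finally, $|v\cdot a_x|\le2$ for $v\in\mathcal V_\kappa$ and $x\in B$, so $v_B$ ranges over a set of bounded volume. The components $v_\perp$ of good points thus fill a volume of at least $c\,\mathrm{Vol}\,\mathcal V$. Integrating over $v_\perp$ gives $\Pr[\epsilon_q\le t]\ge ct$, which proves $w_q\ge c$.

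These soft quadrupoles act as the two-level systems of the standard theory of glasses [14]. Their interaction $q\cdot q_x$ is a second difference of the harmonic function $\varphi$. It is therefore $O(|x|^{-4})$ [15], and is summable uniformly in $L$.

Place translates $q_x$ on a grid of spacing 4. Let $Y$ be the set of those with energy at most $\gamma T$, where $\gamma$ is a small constant and $\gamma T\le1/8$. Since $\rho_q$ is nondecreasing, $\langle|Y|\rangle\ge c\gamma TN$. Restrict the partition sum to states reached by exciting subsets of $Y$. Jensen's inequality, with all subsets equally weighted, gives

$$\frac{E_0-F}T\ge|Y|\Big(\ln2-\frac\gamma2\Big)-\frac1{4T}\sum_{\{x,y\}\subset Y}|q_x\cdot q_y|.$$

By (13), the last term has mean at most $C\gamma^2TN$. A small fixed $\gamma$ yields the lower bound in (8).

For the upper bound, choose a basis $d_1,\dots,d_{N+1}$ of $\mathcal H$ as follows. Take $N-1$ of the vectors $a_x$, and the two unit flows across a vertical and a horizontal cut of the torus, each with $|d|^2=L$. All of these belong to $\Lambda$ and have integer products with $\Lambda$. Let $Z_j$ be the partition sum at fixed values of $(d_i\cdot\lambda)_{i>j}$, maximized over those values. Then $Z_0=e^{-E_0/T}$ and $Z_{N+1}=e^{-F/T}$.

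Fix $j$ and write $d=d_j$. Let $e^{-U(\nu)/T}$ be the same maximized sum with the additional constraint $d\cdot\lambda=\nu$. Then

$$Z_{j-1}=\max_\nu e^{-U(\nu)/T},\qquad Z_j\le\sum_\nu e^{-U(\nu)/T}.$$

The shift $\alpha\to\alpha+td$ adds $t\nu$ to $U(\nu)$, up to a constant. At $t=1$ it is a lattice translation, so $U(\nu+|d|^2)=U(\nu)+\nu+\mathrm{const}$. The increments $\Delta_\nu$ of the lower convex envelope of $U$ consequently satisfy $\Delta_{\nu+|d|^2}=\Delta_\nu+1$. Replacing $U$ by this envelope leaves the largest term unchanged and can only increase the sum. Hence, after the shift,

$$\ln\frac{Z_j}{Z_{j-1}}\le\sum_\nu\ln\big(1+e^{-|\Delta_\nu+t|/T}\big).$$

The average of the right-hand side over $0\le t\le1$ is $\pi^2T|d|^2/6$. Summing over $j$ gives $\langle E_0-F\rangle\le\pi^2T^2(4N+2L)/6$, which is the upper bound in (8) once $J$ is restored. Since $F$ is concave in $T$, the entropy lies between $[E_0-F(T)]/T$ and $[E_0-F(2T)]/T$. This completes the proof of iii).

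To summarize, the ground state of the Villain gauge glass is gapless and screens perfectly on average, but vortex-antivortex pairs of bounded size account for neither property at the lowest energies. Their density of states vanishes at zero energy. Compact quadrupoles remain and produce a linear entropy. A field of wave vector $\mathbf k$ is screened by avalanches of size at least of order $1/|\mathbf k|$, which gives zero-temperature criticality a precise and proven meaning.

Several questions remain open. The logarithms in (6) and (7) vary slowly and our constants are not optimized, so there is no conflict with simulations at $L\le48$ [4]. We have bounded the spatial extent of avalanches, not the number of vortices they contain. The convexity argument is specific to the Villain interaction, and we have not treated the cosine model. Above all, our results neither prove nor contradict a power-law decay of the stiffness. They show that a derivation of that decay cannot rest on a nonzero density of pair states at zero energy.

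---

[1] C. Ebner and D. Stroud, Phys. Rev. B **31**, 165 (1985); M. P. A. Fisher, T. A. Tokuyasu, and A. P. Young, Phys. Rev. Lett. **66**, 2931 (1991).

[2] N. Akino and J. M. Kosterlitz, Phys. Rev. B **66**, 054536 (2002); H. G. Katzgraber and A. P. Young, Phys. Rev. B **66**, 224507 (2002).

[3] M. Y. Choi and S. Y. Park, Phys. Rev. B **60**, 4070 (1999); B. J. Kim, Phys. Rev. B **62**, 644 (2000).

[4] L.-H. Tang and P. Tong, Phys. Rev. Lett. **94**, 207204 (2005).

[5] L.-H. Tang, arXiv:0912.3284.

[6] S. D. Baranovskii, B. I. Shklovskii, and A. L. Efros, Sov. Phys. JETP **51**, 199 (1980); A. L. Efros, B. Skinner, and B. I. Shklovskii, arXiv:1105.1712.

[7] M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015).

[8] P. Le Doussal, M. Müller, and K. J. Wiese, arXiv:1007.2069.

[9] R. Zamir and M. Feder, IEEE Trans. Inf. Theory **42**, 1152 (1996).

[10] P. Le Doussal and K. J. Wiese, arXiv:0812.1893.

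[11] On the infinite lattice, $G(0)-G(z)=(2\pi)^{-1}\ln|z|+\mathrm{const}-\cos(4\arg z)/(24\pi|z|^2)+O(|z|^{-4})$; see G. Kozma and E. Schreiber, Electron. J. Probab. **9**, 1 (2004). Its exact values at the nearest and diagonal neighbors are $1/4$ and $1/\pi$. Second differences give (9) in the plane. For the torus, note that the Fourier symbol of $\Pi$ has $j$th derivatives $O(|\mathbf k|^{-j})$. Cutting it off smoothly for $|\mathbf k|<2/L$ changes both the plane and torus kernels by $O(L^{-2})$. The resulting plane kernel is $O(L^2|z|^{-4})$, so its periodic images add $O(L^{-2})$.

[12] R. J. Gardner, Bull. Am. Math. Soc. **39**, 355 (2002). We use two facts. The volume of parallel sections of a convex body is log-concave. If nonnegative functions satisfy $g_3((y+y')/2)\ge\sqrt{g_1(y)g_2(y')}$ for all $y,y'$, then $(\int g_3)^2\ge\int g_1\int g_2$.

[13] G. Zhang, Geom. Dedicata **39**, 213 (1991).

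[14] P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. **25**, 1 (1972).

[15] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Sec. 6.3. A function that is harmonic and bounded by $M$ in a ball of radius $r$ has second differences $O(M/r^2)$ at the center.
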